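\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^3}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\D}{\mathrm d}
\newcommand{\vr}{\varrho}
\newcommand{\vm}{\mathbf m}
\newcommand{\vu}{\mathbf u}
\newcommand{\vU}{\mathbf U}
\newcommand{\vV}{\mathbf V}
\newcommand{\vA}{\mathbf A}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}

\title{A short convergence proof for a finite volume scheme\\
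for the stochastic barotropic Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Chaudhary and Koley: if the
semi-discrete Lax--Friedrichs approximations of the three-dimensional barotropic Euler
system with \emph{multiplicative} noise stay bounded and away from vacuum, then they
generate a \emph{dissipative measure-valued martingale} solution. Here a Young measure is
generated in the usual sense, in the variables $(\omega,t,x)$. We average the Dirac masses
carried by the numerical solutions over a sequence of meshes. A Hilbert space argument
makes these averages converge almost everywhere. Since the measure-valued formulation is
affine in the measure, dominated convergence and the It\^o isometry then finish the proof.
No tightness argument, Skorokhod representation or defect measure is needed, and the
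solution lives on the given stochastic basis. Under the same bounds, the whole family of
approximations converges almost surely to the regular solution while the latter exists.
\end{abstract}

\tableofcontents

\section{Introduction}

The forces acting on a fluid are seldom known exactly, and a random forcing term is a
common way to account for this. We consider an isentropic gas on the torus
$\T=(\R/l\mathbb Z)^3$, with density $\vr$, velocity $\vu$ and momentum $\vm=\vr\vu$,
governed by
\begin{equation}\label{euler}
\begin{aligned}
\D\vr+\Div\vm\,\D t&=0,\\
\D\vm+\Big[\Div\Big(\frac{\vm\otimes\vm}{\vr}\Big)+\nabla p(\vr)\Big]\D t
&=\Psi(\vr,\vm)\,\D W .
\end{aligned}
\end{equation}
The pressure is $p(\vr)=a\vr^\gamma$ with $a>0$ and $\gamma>1$. The process $W$ is a
cylindrical Wiener process, the coefficient $\Psi$ may be nonlinear, and the initial state
$\vU_0=(\vr_0,\vm_0)$ is random.

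\subsection{Compressible Euler Equations}

Even without noise, smooth solutions of \eqref{euler} can break down, and admissible weak
solutions need not be unique \cite{CDK}. With noise, Berthelin $\&$ Vovelle \cite{BV}
constructed martingale solutions in one dimension, and Breit $\&$ Mensah \cite{BM}
constructed local strong solutions. Hofmanov\'a, Koley $\&$ Sarkar \cite{HKS} introduced
dissipative measure-valued martingale solutions and proved weak--strong uniqueness for
them. We work with the variant of Chaudhary $\&$ Koley \cite{CK}, in which the martingale
in the momentum equation must be the It\^o integral of the averaged noise coefficient.

\subsection{Numerical Schemes}

In the deterministic case, convergence of entropy stable schemes \cite{Tad} to
measure-valued solutions was studied by Fjordholm et al.\ \cite{FKMT} and by Feireisl,
Luk\'a\v cov\'a-Medvid'ov\'a $\&$ Mizerov\'a \cite{FLM}. In \cite{FLM1}, the latter authors
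proposed to average over meshes. This is the $\mathcal K$-convergence of Balder \cite{Bal},
which goes back to Koml\'os \cite{Kom}.

For \eqref{euler}, the main theorem of \cite{CK} (Theorem~2.14 there) states that
Lax--Friedrichs approximations which stay bounded and away from vacuum generate a
dissipative measure-valued martingale solution. We know of no proof other than the one
given there. It goes through tightness on a product of five path spaces, a representation
theorem of Skorokhod--Jakubowski type, the transfer of the scheme to a new probability
space, concentration defect measures, and the identification of the limit martingales.
Breit, Moyo $\&$ \"Offner \cite{BMO} also use stochastic compactness. They treat the
complete Euler system with noise linear in the density, assume bounds only up to a stopping
time, and obtain an error estimate towards strong solutions.

It is known that a change of probability space can sometimes be avoided by treating
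$\omega$ as one of the variables of the Young measure. For scalar conservation laws this was
done by Bauzet, Vallet $\&$ Wittbold \cite{BVW}, and for their finite volume approximation
by Bauzet, Charrier $\&$ Gallou\"et \cite{BCG}. Recently, Gess $\&$ Lasarzik \cite{GL}
constructed generalized solutions of the incompressible Navier--Stokes and Euler equations
on a prescribed stochastic basis, with additive and transport noise. They use Young
measures on function spaces and energy-variational solutions.

\subsection{Scope and Outline of the Paper}

We combine the point of view of \cite{BVW,BCG,GL} with the averaging of \cite{Bal,FLM1}.
In \cite{CK}, convergence of averages is deduced after the solution has been constructed.
Here it comes first, and it is the only compactness argument. The results are as follows.
\begin{itemize}
\item[(1)] We prove the main theorem of \cite{CK} from weak compactness in a Hilbert space,
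the Riesz representation theorem, dominated convergence and basic It\^o calculus. The
existence of the Young measure and the energy stability of the scheme are proved along the
way, in a few lines each. The solution is driven by the given Wiener process, its defects
vanish, and its energy martingale is explicit.
\item[(2)] The same construction gives pointwise convergence of the Ces\`aro means, along a
subsequence that does not depend on $\omega$.
\item[(3)] Under the same bounds, we prove almost sure convergence of the whole family to
the regular solution, by comparing the two directly.
\end{itemize}
The argument in \cite{CK} contains an intermediate claim of pathwise compactness, which we
neither use nor prove. Remark~\ref{rem:sense} explains why, and how it relates to our
statement.

Section~\ref{sec:pre} contains the setting, the averaging lemma and the statements.
Sections~\ref{sec:stab} and~\ref{sec:cons} treat stability and consistency, and
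Section~\ref{sec:main} completes the proof of the main theorem.
Sections~\ref{sec:K} and~\ref{sec:reg} prove the two supplementary theorems.

\section{Preliminaries and Main Results}\label{sec:pre}

Fix $T>0$ and put $Q=[0,T]\times\T$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner
product and norm of $L^2(\T)$. Convergence in $C_w([0,T];L^q)$ means that the pairing with
each element of the dual space converges uniformly in time. Constants $C$ are deterministic
and independent of the mesh.

\subsection{Analytic framework}

Let $(X,\Sigma,\mu)$ be a finite measure space and let $S\subset\R^4$ be closed. A
\emph{Young measure} is a family $(\nu_y)_{y\in X}$ of probability measures on $S$ such that
$y\mapsto\langle\nu_y;g\rangle:=\int_Sg\,\D\nu_y$ is measurable for each $g\in C_b(S)$.
Measurable maps $Z_n:X\to S$ \emph{generate} $\nu$ if
\begin{equation}\label{gen}
g(Z_n)\to\langle\nu;g\rangle\quad\text{weakly-$*$ in }L^\infty(X)
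\quad\text{for every }g\in C_b(S).
\end{equation}
Since $g(Z_n)$ is uniformly bounded, this is the same as weak convergence in $L^2(X)$. In
particular, \eqref{gen} remains true when $\Sigma$ is enlarged, because the old $L^2$ space
is a closed subspace of the new one.

The next lemma is a compact case of Balder's theorem \cite{Bal}. We prove it by the argument
of Banach $\&$ Saks \cite{BS}, followed by the passage along squares from Rajchman's proof
of the strong law of large numbers.

\begin{Lemma}\label{lem:avg}
Let $S$ be compact and let $Z_n:X\to S$ be measurable. There are a subsequence, not
relabelled, and a Young measure $\V$ generated by it, such that for a.e.\ $y\in X$
\begin{equation}\label{avg}
\frac1N\sum_{n=1}^Ng(Z_n(y))\to\langle\V_y;g\rangle\quad\text{for all }g\in C(S).
\end{equation}
\end{Lemma}

\begin{proof}
Let $(g_i)_{i\ge1}$ be dense in the unit ball of $C(S)$ and put
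$J=(2^{-i}g_i)_{i\ge1}:S\to\ell^2$, so that $|J|\le1$. Along a subsequence, $J(Z_n)$
converges weakly to some $\bar J$ in the Hilbert space $\mathcal H=L^2(X;\ell^2)$. The
differences $d_n=J(Z_n)-\bar J$ tend weakly to zero, so we can choose a further subsequence
inductively with $|(d_n,d_k)_{\mathcal H}|\le2^{-n}$ for $k<n$. Then
$J_N=\frac1N\sum_{n\le N}J(Z_n)$ satisfies
\[
\|J_N-\bar J\|_{\mathcal H}^2\le\frac1{N^2}\Big(CN+2\sum_{n\ge1}n2^{-n}\Big)\le\frac CN .
\]
This is summable along $N=j^2$, so $J_{j^2}\to\bar J$ a.e. For $j^2\le N<(j+1)^2$ we have
$|J_N-J_{j^2}|\le2(N-j^2)/N\le4/j$. Hence $J_N\to\bar J$ a.e.

At a point $y$ of convergence, the averages in \eqref{avg} converge for every $g_i$, and by
density for every $g\in C(S)$. The limit is a positive linear functional of $g$ which maps
$1$ to $1$, so it is a probability measure $\V_y$. On the remaining null set, let $\V_y$ be
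a fixed Dirac mass. Then $\V$ is measurable, being a pointwise limit off that set. Since
$\bar J=\langle\V;J\rangle$ a.e., \eqref{gen} holds for every $g_i$, and therefore for
every $g$.
\end{proof}

\subsection{Stochastic framework}

Let $(\Omega,\mathbb F,(\mathbb F_t),\p)$ be a stochastic basis with a complete
right-continuous filtration. We identify the cylindrical Wiener process $W$ with a sequence
$(W_k)_{k\ge1}$ of independent $(\mathbb F_t)$-Brownian motions. For a predictable
$\ell^2$-valued process $b$ we write $\int b\,\D W=\sum_k\int b_k\,\D W_k$. Doob's
inequality and the It\^o isometry give
\begin{equation}\label{doob}
\E\sup_{t\le T}\Big|\int_0^tb\,\D W\Big|^2\le4\sum_k\E\int_0^T|b_k|^2\,\D t .
\end{equation}
A function or Young measure on $\Omega\times Q$ is \emph{predictable} if it is measurable
for the product of the predictable $\sigma$-algebra and the Borel $\sigma$-algebra of $\T$.
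We redefine processes on null events without comment, as the filtration is complete.

As in \cite{CK}, the noise is $\Psi\,\D W=\sum_k\Psi_k(x,\vr,\vm)\,\D W_k$, where
$\Psi_k\in C^1(\T\times\R^4;\R^3)$ and
\[
\Psi_k(x,0,0)=0,\qquad|\partial_\vr\Psi_k|+|\nabla_\vm\Psi_k|\le\beta_k,\qquad
\sum_k\beta_k<\infty .
\]
With $\vU=(\vr,\vm)$, the functions $G_k=(0,\Psi_k)$ therefore satisfy
\begin{equation}\label{lip}
|G_k(x,\vU)|\le\beta_k|\vU|,\qquad|G_k(x,\vU)-G_k(x,\vV)|\le\beta_k|\vU-\vV| .
\end{equation}
The datum $\vU_0$ is $\mathbb F_0$-measurable, with law $\Lambda$ on
$L^\gamma(\T)\times L^{2\gamma/(\gamma+1)}(\T;\R^3)$.

\subsection{Stochastic compressible Euler equations}

Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. The fluxes and the energy are
\[
f_j(\vU)=u_j\vU+(0,p(\vr)e_j),\qquad
\eta(\vU)=\frac{|\vm|^2}{2\vr}+P(\vr),\qquad P=\frac p{\gamma-1},
\]
and \eqref{euler} reads $\D\vU+\Div f(\vU)\,\D t=G(\cdot,\vU)\,\D W$. On $\{\vr>0\}$ the
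function $\eta$ is smooth, its Hessian is positive definite, and
\begin{equation}\label{eta}
\eta'(\vU)=\big(P'(\vr)-\tfrac12|\vu|^2,\ \vu\big),\qquad
\eta'(\vU)\cdot\vU-\eta(\vU)=p(\vr).
\end{equation}
The noise enters the energy balance through
\[
\kappa(x,\vU)=\frac1{2\vr}\sum_k|\Psi_k(x,\vU)|^2,\qquad
\sigma(x,\vU)=\big(\vu\cdot\Psi_k(x,\vU)\big)_{k\ge1}.
\]

\begin{Definition}[Local strong pathwise solution \cite{BM}]\label{def:strong}
Let $\mathfrak t$ be an a.s.\ positive stopping time. We call
$\vV=(\bar\vr,\bar\vr\bar\vu)$ a strong solution up to $\mathfrak t$ if
$(\bar\vr,\bar\vu)(\cdot\wedge\mathfrak t)$ is adapted, has paths in
$C([0,T];W^{m,2}(\T))$ for some $m>7/2$, satisfies $\bar\vr>0$, and a.s.
\[
\vV(t\wedge\mathfrak t)=\vU_0-\int_0^{t\wedge\mathfrak t}\Div f(\vV)\,\D s
+\int_0^{t\wedge\mathfrak t}G(\cdot,\vV)\,\D W\quad\text{for all }t\in[0,T].
\]
\end{Definition}

\subsection{Measure-valued solutions}

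For a Young measure $\nu=(\nu^\omega_{t,x})$ and a function $g(x,\vU)$, put
\[
\nu_t[g]=\int_{\T}\langle\nu_{t,x};g(x,\cdot)\rangle\,\D x ,
\]
componentwise if $g$ is a sequence. For
$\phi=(\varphi,\boldsymbol\varphi)\in C^\infty(\T;\R\times\R^3)$, write
$f:\nabla\phi=\sum_jf_j\cdot\partial_j\phi$ and $G\cdot\phi=(G_k\cdot\phi)_k$, and set
\[
\LL^\phi_t(\nu)=(\vU_0,\phi)+\int_0^t\nu_s[f:\nabla\phi]\,\D s
+\int_0^t\nu_s[G\cdot\phi]\,\D W .
\]
The last term is the pairing of $\phi$ with $\int_0^t\langle\nu_{s,\cdot};G\rangle\,\D W$, so
it is defined for all $\phi$ outside one null event. In general this integral takes values
in a negative Sobolev space. If $\nu$ is predictable and supported in a fixed compact set,
it is a continuous $L^2(\T)$-valued martingale, by \eqref{lip}.

The following is \cite[Definition~2.10]{CK}, with its items grouped and the two balance
laws written as one.

\begin{Definition}[Dissipative measure-valued martingale solution]\label{def:dmv}
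Such a solution with initial law $\Lambda$ consists of a stochastic basis with a complete
right-continuous filtration, a cylindrical Wiener process $W$ on it, and a random variable
$\V$ whose values are Young measures from $Q$ to $[0,\infty)\times\R^3$ (with the weak-$*$
topology), subject to the conditions below. Here $\vU(t,x)$ denotes the barycentre of
$\V_{t,x}$.
\begin{itemize}
\item[(i)] For smooth $\phi$, the process $(\vU(t),\phi)$ is progressively measurable and
a.s.\ continuous. All moments of
$\sup_t\|\vU(t)\|_{L^\gamma\times L^{2\gamma/(\gamma+1)}}$ are finite. Initially
$\V_{0,x}=\delta_{\vU_0(x)}$, where $\vU_0$ has law $\Lambda$.
\item[(ii)] Almost surely, for all $t\in[0,T)$ and all smooth
$\phi=(\varphi,\boldsymbol\varphi)$,
\[
(\vU(t),\phi)=\LL^\phi_t(\V)+\int_0^t\!\!\int_{\T}\nabla\boldsymbol\varphi:\D\mu_m .
\]
\item[(iii)] There is a real martingale $M_E$ such that a.s., for all $0\le s<t<T$,
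\[
\mathrm E(t+)\le\mathrm E(s-)+\int_s^t\V_r[\kappa]\,\D r
+\frac12\int_s^t\!\!\int_{\T}\D\mu_e+M_E(t)-M_E(s).
\]
Here $\mathrm E(t+)$ and $\mathrm E(t-)$ are the limits as $\varepsilon\downarrow0$ of the
mean values of $r\mapsto\V_r[\eta]+\mathcal D(r)$ over $(t,t+\varepsilon)$ and
$(t-\varepsilon,t)$, and $\mathrm E(0-)=\int_{\T}\eta(\vU_0)\,\D x$.
\item[(iv)] Almost surely, $\mu_m$ and $\mu_e$ belong to
$L^\infty_{w^*}(0,T;\mathcal M_b(\T))$, $0\le\mathcal D\in L^\infty(0,T)$, and
$\int_0^t\int_{\T}(\D|\mu_m|+\D|\mu_e|)\le C\int_0^t\mathcal D\,\D s$ for all $t\in(0,T)$.
\end{itemize}
\end{Definition}

\subsection{Numerical scheme}

Let $h$ range over an infinite subset of $\{l/n:n\in\mathbb N\}$, and divide $\T$ into
cubes of side $h$. The cell average $\Pi_h$ is the orthogonal projection of $L^2(\T)$ onto
the piecewise constant functions. For any function $g$ on $\T$ and any of the six vectors
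$e=\pm e_j$, write $g_e=g(\cdot+he)$, and define
\[
\partial_j^hg=\frac{g_{e_j}-g_{-e_j}}{2h},\qquad
\Delta_hg=\frac1{h^2}\sum_e(g_e-g).
\]
These operators preserve piecewise constant functions. On $L^2(\T)$, $\partial_j^h$ is
skew-adjoint and $\Delta_h$ is self-adjoint. We form $\nabla_h$ and $\Div_h$ from the
$\partial_j^h$.

A \emph{numerical solution} is a continuous adapted process $\vU_h=(\vr_h,\vm_h)$ on
$[0,T]$, piecewise constant in space and with $\vr_h>0$, which solves the Lax--Friedrichs
scheme of \cite{CK}:
\begin{equation}\label{scheme}
\begin{gathered}
\D\vU_h=\vA_h\,\D t+\Pi_hG(\cdot,\vU_h)\,\D W,\qquad\vU_h(0)=\Pi_h\vU_0,\\
\vA_h=-\Div_hf(\vU_h)+\lambda_hh\,\Delta_h\vU_h .
\end{gathered}
\end{equation}
The projection in the noise term fixes the cell value of $\Psi_k$ when $\Psi_k$ depends
explicitly on $x$, and has no effect otherwise. The coefficient
$\lambda_h(t)=\max_{x,j}\big(|u_{h,j}|+\sqrt{p'(\vr_h)}\big)$ is the largest wave speed.

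The hypothesis of \cite[Theorem~2.14]{CK} is that, for positive constants independent of
$h$,
\begin{equation}\label{bounds}
\underline\vr\le\vr_h\le\overline\vr,\qquad|\vm_h|\le\overline m
\qquad\text{on }Q,\quad\p\text{-a.s.}
\end{equation}
From now on, $S$ is the compact convex set of states defined by these inequalities. Since
$\Pi_h\vU_0\to\vU_0$ in $L^1(\T)$, the datum is also $S$-valued. The functions $f$, $\eta$,
$\kappa$, $G_k$ and $\sigma_k$ are continuous on $\T\times S$, and
$|G_k|+|\sigma_k|\le C\beta_k$ there. Of $\lambda_h$ we use only that it does not depend on
$x$ and that
\begin{equation}\label{lambda}
\tfrac12\max_{x,j}|u_{h,j}|\le\lambda_h\le C .
\end{equation}
Thus a sufficiently large constant viscosity is covered as well.

\subsection{Statements of main results}

The first theorem is \cite[Theorem~2.14]{CK}, with additional information on the solution.

\begin{Theorem}\label{thm:main}
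Let the numerical solutions satisfy \eqref{bounds}. Every sequence $h_n\to0$ has a
subsequence along which $\vU_{h_n}$ generates a Young measure $\V$ on $\Omega\times Q$.
Every Young measure generated in this way is, after modification on a null set, a
dissipative measure-valued martingale solution of \eqref{euler} with initial law $\Lambda$.
The stochastic basis and the Wiener process are the given ones, and
\[
\mathcal D=0,\qquad\mu_m=0,\qquad\mu_e=0,\qquad M_E(t)=\int_0^t\V_s[\sigma]\,\D W .
\]
\end{Theorem}

The next two theorems correspond to \cite[Theorems~2.15 and~2.16]{CK}. Those are stated on
the condition that the scheme generates a solution. We prove them under \eqref{bounds},
which is the only sufficient condition for this given in \cite{CK}. We say that $\V$ is
generated \emph{pathwise} if $\vU_{h_n}(\omega)$ generates $\V^\omega$ on $Q$ for a.e.\
$\omega$.

\begin{Theorem}\label{thm:K}
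Let $\vU_{h_n}$ and $\V$ be as in Theorem~\ref{thm:main}, and let $\vU$ be the barycentre
of $\V$.
\begin{itemize}
\item[1.] Along a deterministic subsequence, a.s., for a.e.\ $(t,x)\in Q$,
\[
\frac1N\sum_{n=1}^Ng(\vU_{h_n}(t,x))\to\langle\V_{t,x};g\rangle\quad\text{for all }g\in C(S).
\]
In particular, the Ces\`aro means of $\vU_{h_n}$ converge to $\vU$ a.e.\ in $Q$, a.s.
\item[2.] If $\V$ is generated pathwise, then a deterministic subsequence of $\vU_{h_n}$
converges a.s.\ to $\vU$ in $C_w([0,T];L^q(\T))$ for all $1\le q<\infty$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thm:reg}
Assume \eqref{bounds}, and let $\vV$ be a strong solution up to $\mathfrak t$ with the same
datum and Wiener process. Then a.s., as $h\to0$,
\[
\sup_{t\le T\wedge\mathfrak t}\|\vU_h(t)-\vV(t)\|_{L^q(\T)}\to0
\quad\text{for all }1\le q<\infty .
\]
\end{Theorem}

\begin{Remark}[The meaning of ``generates'']\label{rem:sense}
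The statement of \cite[Theorem~2.14]{CK} does not specify a mode of convergence. We use the
standard one, \eqref{gen}, on the domain $\Omega\times Q$ of the numerical solutions.
Theorem~\ref{thm:K}(1) also recovers $\V^\omega$ from the numerical solutions at the same
$\omega$, almost surely.

The proof in \cite{CK} passes through a stronger claim, Proposition~5.5 there: copies of the
$\vU_{h_n}$ on another probability space, all driven by one Wiener process, generate their
limit pathwise. This is derived from \cite[Theorem~2.5]{CK}, a version of Skorokhod's
theorem in which one component is kept fixed. That version is false, as Ondrej\'at $\&$
Seidler \cite{OS} have shown. For example, let $T=1$ and
$\xi_n=\sqrt2\int_0^1\sin(n\pi t)\,\D W_1$. The pairs $(W_1,\xi_n)$ are tight. In any copies
with a common first component, the second components are again independent standard
Gaussians, so no subsequence converges almost surely. In this example the integrands also
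tend weakly to zero while the integrals do not tend to zero in law; see \cite{KP} for this
difficulty.

We do not prove that claim, nor that $\delta_{\vU_{h_n}}$ converges in law to a solution.
Whenever the claim does hold, its limit is covered by Theorem~\ref{thm:main}, applied on
the new space, because pathwise generation implies \eqref{gen} by dominated convergence.
\end{Remark}

\section{Stability of the Numerical Scheme}\label{sec:stab}

We split $\vA_h$ into a transport part with nonnegative weights and a pressure gradient.
Convexity then applies, as in the renormalization of upwind schemes (see, e.g.,
\cite{Kar}).

\begin{Lemma}\label{lem:stab}
We have $(\eta'(\vU_h),\vA_h)\le0$.
\end{Lemma}

\begin{proof}
Omit the index $h$ on $\vU$, $\vu$ and $\lambda$, and write $p=p(\vr_h)$. Then
$\vA_h=\mathcal T\vU-(0,\nabla_hp)$, where
\[
\mathcal Tg:=\lambda h\Delta_hg-\sum_j\partial^h_j(u_jg)
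=\frac1h\sum_e\Big(\lambda-\frac12\vu_e\cdot e\Big)(g_e-g)-g\Div_h\vu .
\]
The weights $\lambda-\frac12\vu_e\cdot e$ are nonnegative by \eqref{lambda}, and
$\eta'(\vU)\cdot(\vU_e-\vU)\le\eta(\vU_e)-\eta(\vU)$ by convexity. With \eqref{eta}, this
gives
\[
\eta'(\vU)\cdot\vA_h\le\mathcal T\big(\eta(\vU)\big)-p\Div_h\vu-\vu\cdot\nabla_hp .
\]
Integrate over $\T$. The first term has integral zero by the definition of $\mathcal T$.
The other two cancel because $\partial_j^h$ is skew-adjoint.
\end{proof}

For a predictable Young measure $\nu$ supported in $S$, define the continuous process
\[
\II_t(\nu)=\int_{\T}\eta(\vU_0)\,\D x+\int_0^t\nu_s[\kappa]\,\D s+\int_0^t\nu_s[\sigma]\,\D W .
\]
Write $\nu^h_{t,x}=\delta_{\vU_h(t,x)}$.

\begin{Proposition}\label{prop:energy}
Almost surely, $t\mapsto\II_t(\nu^h)-\nu^h_t[\eta]$ is nonnegative and nondecreasing.
\end{Proposition}

\begin{proof}
It\^o's formula for the finite-dimensional system \eqref{scheme} gives, with
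$\Psi_k=\Psi_k(\cdot,\vU_h)$,
\[
\D\,\nu^h_t[\eta]=\Big[(\eta'(\vU_h),\vA_h)
+\sum_k\int_{\T}\frac{|\Pi_h\Psi_k|^2}{2\vr_h}\,\D x\Big]\D t
+\sum_k(\vu_h,\Pi_h\Psi_k)\,\D W_k .
\]
Since $\vu_h$ is piecewise constant, $(\vu_h,\Pi_h\Psi_k)=\nu^h_t[\sigma_k]$. The drift is
at most $\nu^h_t[\kappa]$, by Lemma~\ref{lem:stab} and Jensen's inequality on each cell.
This proves monotonicity. The value at $t=0$ is
$\int_{\T}[\eta(\vU_0)-\eta(\Pi_h\vU_0)]\,\D x$, which is nonnegative by Jensen's
inequality.
\end{proof}

\section{Consistency of the Numerical Scheme}\label{sec:cons}

\begin{Proposition}\label{prop:cons}
For all $\phi\in C^2(\T;\R^4)$,
\begin{equation}\label{cons1}
\big|(\vA_h(t),\phi)-\nu^h_t[f:\nabla\phi]\big|\le Ch\|\phi\|_{C^2}.
\end{equation}
Moreover, for every smooth deterministic $\phi$,
\begin{equation}\label{cons2}
\E\sup_{t\le T}\big|(\vU_h(t),\phi)-\LL_t^\phi(\nu^h)\big|^2\le Ch^2\|\phi\|_{C^2}^2 .
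\end{equation}
\end{Proposition}

\begin{proof}
Moving the differences onto $\phi$, we obtain
\[
(\vA_h,\phi)=\sum_j(f_j(\vU_h),\partial^h_j\phi)+\lambda_hh\,(\vU_h,\Delta_h\phi).
\]
By Taylor's formula, $|\partial_j^h\phi-\partial_j\phi|+h|\Delta_h\phi|\le Ch\|\phi\|_{C^2}$.
Since $\vU_h$, $f(\vU_h)$ and $\lambda_h$ are bounded, \eqref{cons1} follows. Next, test
\eqref{scheme} with $\phi$. The difference in \eqref{cons2} equals the time integral of the
difference in \eqref{cons1}, plus
\[
(\vU_0,\Pi_h\phi-\phi)+\sum_k\int_0^t\big(G_k(\cdot,\vU_h),\Pi_h\phi-\phi\big)\,\D W_k .
\]
As $|\Pi_h\phi-\phi|\le Ch\|\phi\|_{C^1}$, the claim follows from \eqref{doob} and
\eqref{lip}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Existence of a Measure-Valued Solution}
\label{sec:main}

\subsection{Compactness by averaging}

The $\vU_h$ are continuous and adapted, hence predictable. Apply Lemma~\ref{lem:avg} to
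$Z_n=\vU_{h_n}$ on $X=\Omega\times Q$, with the predictable $\sigma$-algebra and the measure
$\p\otimes\D t\otimes\D x$. We obtain a subsequence which generates a predictable Young
measure $\V$ supported in $S$. As noted after \eqref{gen}, it also generates $\V$ for the
full product $\sigma$-algebra. If the original sequence already generated a Young measure,
that measure equals $\V$ a.e., by uniqueness of weak limits. It therefore suffices to show
that $\V$ is a solution.

Put
\[
\V^N=\frac1N\sum_{n=1}^N\nu^{h_n},\qquad\vU^N=\frac1N\sum_{n=1}^N\vU_{h_n}.
\]
For every $g\in C(\T\times S)$, \eqref{avg} and dominated convergence in $x$ give
\begin{equation}\label{ae}
\V^N_t[g]\to\V_t[g]\quad\text{for a.e.\ }(\omega,t),\qquad|\V_t^N[g]|\le C\max|g| .
\end{equation}

\subsection{Passage to the limit}

We apply \eqref{ae} to each integrand in $\LL^\phi$ and $\II$. The time integrals converge
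by dominated convergence. So do the stochastic integrals, by \eqref{doob}, because their
$k$-th integrands are bounded by $C\beta_k$. Hence
\begin{equation}\label{lim1}
\LL^\phi(\V^N)\to\LL^\phi(\V),\qquad\II(\V^N)\to\II(\V)\qquad\text{in }L^2(\Omega;C[0,T]).
\end{equation}
The map $\LL^\phi$ is affine and $\frac1N\sum_{n\le N}h_n\to0$. Averaging \eqref{cons2} by
the triangle inequality, we conclude that
\begin{equation}\label{lim2}
(\vU^N,\phi)\to\LL^\phi(\V)\qquad\text{in }L^2(\Omega;C[0,T]).
\end{equation}
Fix a countable set $\Phi$ of smooth functions that is dense in $C^1(\T;\R^4)$. Restrict $N$
to a subsequence along which \eqref{lim1} and \eqref{lim2} hold a.s.\ in $C[0,T]$ for all
$\phi\in\Phi$.

\medskip\noindent\textbf{Continuity and momentum equations.}
The $\vU^N$ are $S$-valued and $\Phi$ is dense in $L^2$. So, by \eqref{lim2}, $\vU^N$
converges a.s.\ in $C_w([0,T];L^2)$ to an adapted, weakly continuous process $\vU$. This
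process is $S$-valued because $S$ is closed and convex. Almost surely,
\begin{equation}\label{eq:lim}
(\vU(t),\phi)=\LL^\phi_t(\V)\quad\text{for all }t\in[0,T],
\end{equation}
first for $\phi\in\Phi$, and then by density for all smooth $\phi$. In particular,
$\vU(0)=\vU_0$.

By \eqref{ae} with $g(x,\vV)=\phi(x)\cdot\vV$, $\phi\in\Phi$, the function $\vU(t)$ is the
barycentre of $\V_{t,\cdot}$ outside a predictable null set of pairs $(\omega,t)$. On that
set, and at $t=0$, we redefine $\V_{t,x}=\delta_{\vU(t,x)}$. Here we use the predictable
representative $\vU(t,x)=\lim_j(\Pi_{2^{-j}l}\vU(t))(x)$, set equal to a fixed point of $S$
where the limit does not exist. This changes neither $\LL^\phi(\V)$ nor $\II(\V)$, and now
$\vU(t)$ is the barycentre at every time.

By Fubini's theorem, $\omega\mapsto\V^\omega$ is weakly-$*$ measurable. The moment bounds in
Definition~\ref{def:dmv}(i) hold because $S$ is bounded. Thus (i), (ii) and (iv) are
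satisfied with $\mu_m=0$, $\mu_e=0$ and $\mathcal D=0$.

\medskip\noindent\textbf{Energy inequality.}
Since $\II$ is affine, Proposition~\ref{prop:energy} shows that
$\II_t(\V^N)-\V^N_t[\eta]$ is a.s.\ nonnegative and nondecreasing in $t$. By \eqref{ae} and
\eqref{lim1}, these functions converge a.s., for a.e.\ $t$, to $\II_t(\V)-\V_t[\eta]$. Hence
for a.e.\ $\omega$ there is a nonnegative nondecreasing function $B$ with
\[
\V_t[\eta]=\II_t(\V)-B(t)\quad\text{for a.e.\ }t .
\]
As $\II(\V)$ is continuous, the limits in Definition~\ref{def:dmv}(iii) exist at every time
and equal $\mathrm E(t\pm)=\II_t(\V)-B(t\pm)$, where $B(0-):=0$. For $0\le s<t<T$ we have
$B(s-)\le B(t+)$, and so
\[
\mathrm E(t+)-\mathrm E(s-)\le\II_t(\V)-\II_s(\V)
=\int_s^t\V_r[\kappa]\,\D r+\int_s^t\V_r[\sigma]\,\D W .
\]
This is (iii), with the square integrable martingale $M_E=\int_0^\cdot\V_r[\sigma]\,\D W$.
Theorem~\ref{thm:main} is proved.\qed

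\section{Proof of Theorem~\ref{thm:K}: Convergence to the Dissipative Solution}
\label{sec:K}

Part 1 is \eqref{avg} for the subsequence of Section~\ref{sec:main}, combined with Fubini's
theorem.

For part 2, fix $\phi\in\Phi$ and let $y_n(t)=(\vU_{h_n}(t)-\vU(t),\phi)$. By
\eqref{scheme}, \eqref{cons1} and \eqref{eq:lim}, $y_n$ is an It\^o process whose drift and
$\ell^2$-valued diffusion coefficient are bounded uniformly in $n$. Divide $[0,T]$ into
intervals $I$ of equal length $\delta$. Then
\[
\sup_{t\le T}|y_n(t)|\le\max_I\Big|\frac1\delta\int_Iy_n\,\D t\Big|+\max_I\osc_Iy_n .
\]
The first term is bounded and tends to zero a.s., by pathwise generation. The
Burkholder--Davis--Gundy inequality gives $\E(\osc_Iy_n)^4\le C\delta^2$, so the second term
has fourth moment at most $C\delta$. Letting $n\to\infty$ and then $\delta\to0$, we get
$\E\sup_t|y_n|\to0$. Along a diagonal subsequence, $\sup_t|y_n|\to0$ a.s.\ for all
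$\phi\in\Phi$. By \eqref{bounds}, this extends to all $\phi\in L^1(\T;\R^4)$.\qed

\section{Proof of Theorem~\ref{thm:reg}: Convergence to the Regular Solution}
\label{sec:reg}

We use the relative entropy method of Dafermos \cite{Daf} at the discrete level, as is done
in \cite{BMO} for noise linear in the density. We compare $\vU_h$ with $\vV_h=\Pi_h\vV$, so
that only the finite-dimensional It\^o formula is needed.

Recall that $W^{m,2}(\T)\subset C^2(\T)$. For $R\in\mathbb N$, let $\tau$ be the minimum of
$T\wedge\mathfrak t$ and the first time at which
$\|\vV\|_{C^2}+\|1/\bar\vr\|_{L^\infty}\ge R$. For a.e.\ $\omega$ we have
$\tau=T\wedge\mathfrak t>0$ once $R$ is large. The estimates below hold on $[0,\tau]$ when
$\tau>0$, with constants depending on $R$. There $\vU_h$, $\vV$ and $\vV_h$ take values in
a fixed compact convex subset of $\{\vr>0\}$, we have $|\vV-\vV_h|\le Ch$, and
\[
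\D\vV_h=-\Pi_h\Div f(\vV)\,\D t+\Pi_hG(\cdot,\vV)\,\D W .
\]
By Taylor's formula, the relative energy has the form
\begin{equation}\label{rel}
H(\vU,\vV):=\eta(\vU)-\eta(\vV)-\eta'(\vV)\cdot(\vU-\vV)
=(\vU-\vV)\cdot\mathbb B(\vU,\vV)(\vU-\vV),
\end{equation}
where the matrix $\mathbb B$ is smooth and uniformly positive definite for states in that
set. Put
\[
\mathbf z=\vU_h-\vV_h,\qquad Y=h+\int_{\T}H(\vU_h,\vV_h)\,\D x .
\]
Then $Y(0)=h$ and $\|\mathbf z\|^2+\|\vU_h-\vV\|^2\le CY$. We estimate the terms in It\^o's
formula for $Y$.

\medskip\noindent\textbf{Noise terms.}
Let $\xi_k=\Pi_hG_k(\cdot,\vU_h)$ and $\zeta_k=\Pi_hG_k(\cdot,\vV)$. By \eqref{lip},
\[
|\xi_k|+|\zeta_k|\le C\beta_k,\qquad\|\xi_k-\zeta_k\|^2\le C\beta_k^2Y .
\]
By \eqref{rel}, the first and second derivatives of $H$ at $(\vU_h,\vV_h)$ in the direction
$(\xi_k,\zeta_k)$ are bounded in absolute value by
\[
C\big(|\mathbf z||\xi_k-\zeta_k|+\beta_k|\mathbf z|^2\big)\qquad\text{and}\qquad
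C\big(|\xi_k-\zeta_k|^2+\beta_k^2|\mathbf z|^2\big),
\]
respectively. So the coefficient of $\D W_k$ in $\D Y$ is bounded by $C\beta_kY$, and the
It\^o correction is bounded by $CY$.

\medskip\noindent\textbf{Flux terms.}
The rest of the drift is
\begin{equation}\label{drift}
(\eta'(\vU_h),\vA_h)-(\eta'(\vV_h),\vA_h)+\big(\eta''(\vV_h)\mathbf z,\Div f(\vV)\big).
\end{equation}
The first term is nonpositive by Lemma~\ref{lem:stab}. Let $w=\eta'(\vV)$, so that
$\|w\|_{C^2}\le C$. Since $\vV-\vV_h$ has mean zero on each cell, Taylor's formula gives
$\Pi_hw=\eta'(\vV_h)+O(h^2)$. The function $\vA_h$ is piecewise constant and
$|\vA_h|\le C/h$. Hence, by \eqref{cons1},
\[
(\eta'(\vV_h),\vA_h)=(w,\vA_h)+O(h)=\sum_j(f_j(\vU_h),\partial_jw)+O(h).
\]
By \eqref{eta}, the energy fluxes $q_j=(\eta+p)u_j$ satisfy $q_j'=\eta'f_j'$.
Differentiating this identity shows that $\eta''f_j'$ is symmetric. Replacing $\vV_h$ by
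$\vV$ in the third term of \eqref{drift}, we thus obtain
\[
\big(\eta''(\vV_h)\mathbf z,\Div f(\vV)\big)
=\sum_j\big(f_j'(\vV)(\vU_h-\vV),\partial_jw\big)+O(h).
\]
Finally, $\sum_j(f_j(\vV),\partial_jw)=-\sum_j\int_{\T}\partial_j[q_j(\vV)]\,\D x=0$.
Therefore \eqref{drift} is at most
\[
-\sum_j\big(f_j(\vU_h)-f_j(\vV)-f_j'(\vV)(\vU_h-\vV),\partial_jw\big)+Ch
\le C\|\vU_h-\vV\|^2+Ch\le CY .
\]

\medskip\noindent\textbf{Conclusion.}
We have shown that
\[
Y(t\wedge\tau)\le h+C\int_0^{t\wedge\tau}Y\,\D s+\int_0^{t\wedge\tau}b\,\D W,
\qquad|b_k|\le C\beta_kY,
\]
and the inequality is trivial when $\tau=0$. By \eqref{doob}, the bounded function
$y(t)=\E\sup_{s\le t\wedge\tau}Y(s)^2$ satisfies $y(t)\le3h^2+C\int_0^ty\,\D s$. Gronwall's
lemma now gives
\[
\E\Big[\mathbf 1_{\{\tau>0\}}\sup_{t\le\tau}\|\vU_h(t)-\vV(t)\|^4\Big]\le Ch^2 .
\]
The right-hand side is summable over $h=l/n$. So $\sup_{t\le\tau}\|\vU_h-\vV\|\to0$ a.s.\ on
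$\{\tau>0\}$, for every $R\in\mathbb N$. This proves the theorem for $q\le2$. The case $q>2$
follows by interpolation, since $\vU_h-\vV$ is bounded on each path, uniformly in $h$.\qed

\end{document}
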